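# Satisfiability for PDL with conjunctive programs, without tree automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic CPDL⁺ of Figueira, Figueira and Pin extends propositional dynamic logic with converse by conjunctive programs, which may be nested and iterated. We give a short, elementary proof that its satisfiability problem is decidable in time $2^{n^{O(w)}}$, where $n$ is the length of the formula and $w$ its conjunctive width. This yields their satisfiability theorem in full, including its later improvement from 3ExpTime to 2ExpTime. The algorithm is type elimination. Its correctness rests on one lemma about finite derivations, proved by a minimal counterexample.

## 1. Introduction

### The logic

Formulas and programs of CPDL⁺ are given by

$$\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\pi\rangle,$$
$$\pi ::= \varepsilon\mid a\mid\bar a\mid\varphi?\mid C[x,y]\mid\pi\cup\pi\mid\pi\circ\pi\mid\pi^*.$$

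Here $C$ is a finite list of *atoms* $\pi_i(x_i,y_i)$, and the *outputs* $x,y$ are variables of $C$, possibly equal.

In a Kripke structure, formulas denote sets of worlds and programs denote binary relations. The formula $\langle\pi\rangle$ denotes the domain of $\pi$. The program $\varepsilon$ is the identity, $\bar a$ is the converse of $a$, and $\varphi?$ is the identity restricted to $\varphi$. The *conjunctive program* $C[x,y]$ consists of the pairs $(f(x),f(y))$, where $f$ assigns worlds to variables and satisfies every atom of $C$. The other operators have their usual meaning.

The *conjunctive width* of a program is defined by

$$\mathrm{cw}(\varepsilon)=\mathrm{cw}(a)=\mathrm{cw}(\bar a)=\mathrm{cw}(\varphi?)=1,\qquad \mathrm{cw}(C[x,y])=\sum_i\mathrm{cw}(\pi_i),$$
$$\mathrm{cw}(\pi\cup\rho)=\mathrm{cw}(\pi\circ\rho)=\max\{\mathrm{cw}(\pi),\mathrm{cw}(\rho)\},\qquad \mathrm{cw}(\pi^*)=\mathrm{cw}(\pi).$$

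The conjunctive width of a formula is the largest width of a program occurring anywhere in it, or 1 if there is none. It is at most the length of the formula.

The *graph* of $C[x,y]$ has the variables as vertices, an edge for each atom, and an edge joining $x$ and $y$. The fragment CPDL⁺(TW$_k$) allows only graphs of tree-width at most $k$.

### Previous results

The main algorithmic theorem of Figueira, Figueira and Pin [1] says that, for every $k\ge1$, satisfiability is

1. in 3ExpTime for CPDL⁺;
2. 2ExpTime-complete for CPDL⁺(TW$_k$);
3. ExpTime-complete for formulas of conjunctive width at most $k$.

It extends the work of Danecki [4] on PDL with intersection, and of Göller, Lohrey and Lutz [5] on PDL with intersection and converse (ICPDL).

Figueira and Figueira [2, Theorem 7.19] improved item 1 to 2ExpTime, for a richer logic. Figueira, Figueira and Nakamura [3] gave a direct automata construction for unary negation transitive closure logic, which subsumes CPDL⁺, and extended the 2ExpTime bound to guarded negation.

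The proofs in [1, 2, 3, 5] share a plan:

- Pass to models of bounded tree-width and encode them as infinite trees.
- Compile the formula into a two-way alternating parity tree automaton.
- Apply the exponential-time emptiness test for these automata [6], whose usual proof needs positional determinacy of parity games and determinization of $\omega$-automata.

The proof in [1] also uses a pebble game, a translation of CPDL⁺(TW$_2$) into ICPDL, and the automata construction of [5].

### What is new

We give a new proof of the following statement.

**Theorem.** *Satisfiability of a CPDL⁺ formula of length $n\ge2$ and conjunctive width $w$ is decidable in deterministic time $2^{n^{O(w)}}$. For every $k\ge 1$, satisfiability is 2ExpTime-complete for CPDL⁺ and for CPDL⁺(TW$_k$), and ExpTime-complete for formulas of conjunctive width at most $k$.*

The complexity classification is known, and the contribution is the proof of the upper bound. It uses no tree automata, games, tree encodings, tree-width model theorem, or decision procedure for another logic. Its only outside ingredient is the conversion of a regular expression into a finite word automaton. The lower bounds are the classical ones, cited as in [1].

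In [1] the atoms of a conjunctive program must form a connected graph. We do not need this condition, so the proof also covers the universal program $\{\varepsilon(x,x),\varepsilon(y,y)\}[x,y]$.

Section 2 writes the semantics as Horn rules. Section 3 contains the new step: if structures closed under these rules are glued along a tree, and neighbours agree on conjunctive queries with $6w$ atoms, then no new fact becomes derivable inside any piece. Section 4 uses this to justify type elimination.

Several ideas are borrowed. Type elimination is due to Pratt [7]. Recording small queries in types is familiar from work on unary negation and query entailment, for example [8, 9]. Relations indexed by pairs of automaton states, and the shortcutting of round trips, appear in [1, 5]. Nakamura [10] proves a decomposition theorem in a related spirit for the positive calculus of relations.

## 2. The semantics as Horn rules

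Fix a formula $\varphi$ of length $n$ and conjunctive width $w$. View each program as a regular expression over *letters* of the forms $a$, $\bar a$, $\psi?$ and $C[x,y]$.

We make two adjustments. They keep the length $O(n)$ and do not increase the width.

- Put $\top=\neg(p\wedge\neg p)$. Replace $\varphi$ by $\varphi\wedge\top$, and every $\varepsilon$ by $\top?$.
- Working from the inside out, remove every conjunctive program with one atom and two distinct outputs. For $x\neq y$, the program $\{\pi(x,y)\}[x,y]$ is just $\pi$, and $\{\pi(x,y)\}[y,x]$ is the converse of $\pi$. To write that converse, reverse the regular expression, exchange the letters $a$ and $\bar a$, and exchange the outputs of each conjunctive letter.

For each program $\pi$ occurring as $\langle\pi\rangle$ or as an atom $\pi(x,y)$, take a linear-size nondeterministic automaton for the regular expression $\pi$, with one initial state and one different final state [11]. Label its empty transitions by $\top?$. Different automata have disjoint sets of states.

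### Predicates and rules

We use the following $\sigma=O(n^2)$ predicates:

- a unary predicate $\psi$ for each subformula $\psi$, including those inside programs;
- a binary predicate $a$ for each atomic program occurring as $a$ or $\bar a$;
- a binary predicate $R_{ij}$ for each pair of states $i,j$ of the same automaton.

Write $R_\pi$ for $R_{ij}$ when $i$ and $j$ are the initial and final states for $\pi$. The predicates $p$, $a$ and $\neg\psi$ are *basic*. The others are defined by rules. First,

$$\psi(x),\ \chi(x)\Rightarrow(\psi\wedge\chi)(x),\qquad\qquad R_\pi(x,y)\Rightarrow\langle\pi\rangle(x),$$

$$R_{ij}(x,y),\ R_{jk}(y,z)\Rightarrow R_{ik}(x,z).\tag{T}$$

Second, each transition from $i$ to $j$ has a *letter rule*:

| Label | Rule |
|---|---|
| $a$ | $a(x,y)\Rightarrow R_{ij}(x,y)$ |
| $\bar a$ | $a(y,x)\Rightarrow R_{ij}(x,y)$ |
| $\psi?$ | $\psi(x)\Rightarrow R_{ij}(x,x)$ |
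| $\{\pi_1(x_1,y_1),\dots,\pi_d(x_d,y_d)\}[x,y]$ | $R_{\pi_1}(x_1,y_1),\dots,R_{\pi_d}(x_d,y_d)\Rightarrow R_{ij}(x,y)$ |

Give the predicates $R_{ij}$ of the automaton for $\pi$ the *weight* $3\,\mathrm{cw}(\pi)-1$. Give all other predicates weight 1. Put $m=6w$. Then:

**(W1)** The premises of any rule have total weight at most $m$. In particular, there are at most $m$ premises.

**(W2)** In a letter rule whose conclusion has two distinct variables, the total weight of the premises is less than the weight of the conclusion.

To check this, consider a conjunctive letter $C[x,y]$ of $\pi$ with $d$ atoms. Its premises have total weight $3\,\mathrm{cw}(C[x,y])-d\le3\,\mathrm{cw}(\pi)-d$, and $d\ge2$ if $x\ne y$. The other cases are immediate.

### Premodels

A *fact* is a predicate applied to arbitrary objects, called *points*. A *rule instance* is obtained by substituting points, not necessarily distinct, for the variables of a rule.

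A *derivation from* a set $U$ of facts is a finite tree of facts whose leaves belong to $U$, and in which each inner node follows from its children by a rule instance. Its *conclusion* is its root, and its *size* is its number of nodes. Every point of a derivation occurs in a leaf, because every variable of a rule occurs in a premise.

A *premodel* is a set $N$ of facts such that

- $N$ is closed under the rules, and
- for each point $u$ of $N$ and each subformula $\neg\psi$, exactly one of $\psi(u)$ and $(\neg\psi)(u)$ belongs to $N$.

The restriction of a premodel to a subset of its points is again a premodel. A premodel is *founded* if all its facts are derivable from its basic facts.

**Lemma 1.** *The formula $\varphi$ is satisfiable if and only if some founded premodel contains a fact $\varphi(u)$.*

*Proof.* For a Kripke structure $K$, let $M(K)$ be the set of facts true in $K$. Here $R_{ij}(u,v)$ counts as true if some nonempty path from $i$ to $j$ has labels whose composition relates $u$ to $v$. Thus $R_\pi$ denotes the same relation as $\pi$.

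The rules for $\wedge$ and $\langle\pi\rangle$ transcribe the semantics, and the letter rules together with (T) generate exactly the nonempty paths. By induction on expressions, treating $\top$ first, $M(K)$ is a founded premodel.

Conversely, let $M$ be a founded premodel. Its points and its facts $p(u)$ and $a(u,v)$ form a Kripke structure $K$. The same induction shows that $M=M(K)$. For $\neg\psi$, use the second premodel condition. For the non-basic predicates, closure and foundedness say that they are the least relations closed under their rules, in both $M$ and $M(K)$. ∎

## 3. Gluing creates no new local facts

A *tree of premodels* is a family $(N_t)$ of premodels, indexed by the nodes of a possibly infinite tree, with two properties.

**(G1)** For each point, the nodes whose premodels contain it form a connected set.

**(G2)** Let $s,t$ be adjacent, in either order, and let $S\subseteq N_t$ have at most $m$ facts. Then there is a map $h$ on the points of $S$ such that $h(S)\subseteq N_s$ and $h$ fixes every point of $S$ that occurs in $N_s$.

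Put $U=\bigcup_tN_t$. We note one consequence.

**(G3)** A fact of $U$ whose points all occur in $N_t$ belongs to $N_t$.

Indeed, the fact belongs to some $N_s$. By (G1) its points occur all along the path from $s$ to $t$, and (G2) carries the fact along that path.

The key lemma extends (G3) to derivable facts.

**Lemma 2.** *In a tree of premodels, a fact that is derivable from $U$ and whose points all occur in $N_r$ belongs to $N_r$.*

The idea is to look at the deepest premodel used by a smallest counterexample. We find a subderivation that needs at most $m$ facts from that premodel, and move those facts towards $r$ by (G2).

*Proof.* Write $F\cdot G$ for the derivation that combines $F$ and $G$ by (T). We may *regroup* a derivation by repeatedly replacing a subtree $(F\cdot G)\cdot H$ by $F\cdot(G\cdot H)$, or conversely. This preserves its conclusion, leaves and size. A *part* of a derivation is the subtree at some node of one of its regroupings. A part of a part is a part.

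Suppose the lemma fails. A *counterexample* is a pair $(r,D)$, where $D$ derives from $U$ a fact that has all its points in $N_r$ but does not belong to $N_r$. Root the tree at $r$. The *home* of a point is the node nearest to $r$ whose premodel contains it. The *depth* of the point is the distance from its home to $r$.

Choose a counterexample with $D$ of least size, over all choices of $r$. Subject to that, minimize the sum of the depths of all occurrences of points in the leaves of $D$.

If every point of $D$ had depth 0, then all leaves would belong to $N_r$ by (G3), and so would the conclusion by closure. Hence a deepest point of $D$ has a home $t\ne r$. Let $s$ be the parent of $t$.

Call a point *red* if its home is $t$, and call a leaf *red* if it contains a red point. The conclusion of $D$ has no red point. By (G1), every non-red point of $N_t$ also occurs in $N_s$.

**Step 1. Every red leaf belongs to $N_t$.**

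A red leaf belongs to some $N_{t'}$, where $t'$ is $t$ or a descendant of $t$. Each of its points has its home on the path from $r$ to $t'$, and no deeper than $t$. By (G1), each of these points occurs in $N_t$. Now apply (G3).

**Step 2. A part whose conclusion has only red points is a single leaf.**

Such a part is smaller than $D$, since the conclusion of $D$ has no red point. By minimality, its conclusion belongs to $N_t$, and hence to $U$. If the part were not a single leaf, replacing it by one would give a smaller counterexample.

Now choose a smallest part $E$ of $D$ that has a red leaf but has no red point in its conclusion. One exists, because $D$ is such a part.

**Step 3. If a part $F$ of $D$ is smaller than $E$ and its conclusion has weight $c$, then $F$ has at most $c$ red leaves.**

We use induction on the size of $F$. The claim is clear if $F$ is a single leaf. By Step 2, this covers conclusions with only red points. If the conclusion has no red point, then $F$ has no red leaf, by the choice of $E$.

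In the remaining case, $F$ is not a leaf and its conclusion is $R_{ij}(u,v)$ with exactly one of $u,v$ red. Assume $u$ is red, the other case being symmetric. Write

$$F=F_1\cdot F_2\cdots F_\ell\qquad(\ell\ge1),$$

where no factor ends with rule (T). The conclusion of $F_e$ has weight $c\ge2$ and arguments $(u_{e-1},u_e)$, where $u_0=u$ and $u_\ell=v$. Choose $e$ such that $u_{e-1}$ is red and $u_e$ is not.

- The prefix $F_1\cdots F_{e-1}$, if nonempty, is a part with two red endpoints. By Step 2 it is a single leaf.
- The suffix $F_{e+1}\cdots F_\ell$, if nonempty, is a part smaller than $E$ with no red endpoint. So it has no red leaf.
- The factor $F_e$ is either a leaf or ends with a letter rule whose conclusion has two distinct variables. In both cases it has at most $c-1$ red leaves. In the second case this follows from (W2) and the induction hypothesis for the derivations of the premises.

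Altogether, $F$ has at most $c$ red leaves.

**Step 4. Move $E$ towards the root.**

The part $E$ is not a leaf, since it has a red leaf but no red point in its conclusion. Apply Step 3 to the derivations of the premises of its last rule. By (W1), $E$ has at most $m$ red leaves.

By Step 1 and (G2), some map $h$ sends these leaves into $N_s$ and fixes their non-red points. Extend $h$ by the identity and apply it to every fact of $E$. Rule instances remain rule instances. The red leaves become facts of $N_s$, while the other leaves and the conclusion do not change.

So we can replace $E$ by $h(E)$ in the regrouping of $D$ that contains it. The result is a counterexample of the same size. Its depth sum is smaller, because red points have been replaced by points of $N_s$. This contradicts the choice of $D$. ∎

## 4. Type elimination

### Types and tiles

A *query* is a set of at most $m$ atomic formulas over our predicates and the variables $x_1,x_2,z_1,\dots,z_{2m}$. It is read as a conjunction with the $z_i$ existentially quantified. Since $m\le6n$, the number $q$ of queries satisfies

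$$q\le\bigl(1+\sigma(2m+2)^2\bigr)^m=n^{O(w)}.$$

In a premodel, the *type of a pair* $(u,v)$ is the set of queries true for $x_1=u$ and $x_2=v$, together with a bit saying whether $u=v$. The *type of a point* $u$ is that of $(u,u)$. The *type of a fact* consists of its predicate and the type of its argument point or pair.

Put $b=10m^2q$. A *tile* is a premodel with at most $b$ points, together with a distinguished rule instance whose facts belong to it. The *premises* and *conclusion* of the tile are those of this instance. The points of the instance are *marked*.

Let $X$ be a set of candidate point types, that is, of sets of queries. Define sets of fact types as follows. Put $J_0(X)=\varnothing$. Let $J_{k+1}(X)$ consist of the types of the conclusions of those tiles in which

- every marked point has its type in $X$, and
- every non-basic premise has its type in $J_k(X)$.

These sets are monotone in $k$ and in $X$. Let $J(X)$ be their union over $k$.

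Call $X$ *stable* if $(\psi,\tau)\in J(X)$ whenever $\tau\in X$ and $\psi$ is a non-basic unary predicate with $\psi(x_1)\in\tau$.

**Lemma 3.** *The formula $\varphi$ is satisfiable if and only if some stable set has a member containing the query $\varphi(x_1)$.*

*Proof.* **Only if.** Take a founded premodel $M$ from Lemma 1, and let $X$ be the set of types of its points.

Any rule instance in $M$ can be made into a tile without changing the types of its facts and points. The instance has at most $m+1$ facts and $2m$ points. Keep these points. For each of the facts and points, and each query in its type, also keep at most $2m$ witnesses. This keeps at most $2m+(3m+1)\,2mq\le b$ points. Restrict $M$ to them. True queries retain their witnesses, and false queries remain false.

By induction on derivations from the basic facts of $M$, every non-basic fact of $M$ now has its type in $J(X)$. Hence $X$ is stable, and one of its members contains $\varphi(x_1)$.

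**If.** Let $X$ be stable, with $\varphi(x_1)\in\tau_0\in X$. The *rank* of $\theta\in J(X)$ is the least $k$ with $\theta\in J_k(X)$. Fix a tile $N^\theta$ witnessing that membership.

The *demands* of such a tile are its non-basic premises and the non-basic unary facts that it contains at marked points. Every demand has its type in $J(X)$. For premises this holds by definition, and for the unary facts it holds by stability.

Build a tree of tiles as follows. Since $\varphi$ is a conjunction, it is non-basic, so $(\varphi,\tau_0)\in J(X)$. The root is a copy of $N^{(\varphi,\tau_0)}$. Whenever a node has a demand $\alpha$, of type $\theta$ in that node, give it a child that is a copy of $N^\theta$. Name the points of the copy so that its conclusion is $\alpha$ and all its other points are fresh. This is possible because $\theta$ records whether the arguments of $\alpha$ are equal.

The resulting family $(N_t)$ is a tree of premodels. Property (G1) follows from freshness. For (G2), a parent and child share exactly the points of a fact $\alpha$, which has the same type in both. Given at most $m$ facts of either tile, replace the shared points by free variables and the other points by the $z_i$. This gives a query in the common type, and its witnesses in the other tile define $h$.

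From each node, collect the basic facts whose points are all marked in that node. Call the resulting set $B$, and let $M$ be the set of facts derivable from $B$.

The conclusion of every node belongs to $M$, by induction on the rank of its type. Indeed, its basic premises are in $B$, and its other premises are conclusions of children and have types of smaller rank. So $M$ contains every demand. It also contains the conclusion of the root, which has the form $\varphi(u_0)$.

For every marked point $u$ of a node $t$ and every subformula $\psi$, we have

$$\psi(u)\in M\iff\psi(u)\in N_t.$$

From left to right, this is Lemma 2. From right to left, the fact either belongs to $B$ or is a demand.

Every point of $M$ is marked in some node, so $M$ inherits the premodel condition on negation from the tiles. By its definition, $M$ is closed under the rules and founded. Lemma 1 shows that $\varphi$ is satisfiable. ∎

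### Proof of the Theorem

**Algorithm.** Start with the set $X$ of all candidate point types. Compute $J(X)$ and delete every member of $X$ that violates the stability condition. Repeat until nothing is deleted. Accept if a surviving type contains $\varphi(x_1)$.

The final set is stable. Since $J$ is monotone, no member of any stable set is ever deleted. The algorithm is therefore correct by Lemma 3.

**Running time.** It suffices to consider tiles with points in $\{1,\dots,b\}$. There are at most $2^{\sigma b^2}$ sets of facts and $n^{O(1)}b^{2m}$ rule instances on these points. For each candidate tile, exhaustive search checks the premodel conditions and computes the types in time polynomial in $n$ and $b^{2m}$. Since $b=n^{O(w)}$, all tiles and their types can be listed in time $2^{n^{O(w)}}$.

There are at most $2^q+1$ deletion rounds. In each, computing $J(X)$ takes at most $\sigma2^{q+1}+1$ passes through the list. The total time is $2^{n^{O(w)}}$. This is singly exponential for fixed $w$. It is doubly exponential in general, because $w\le n$.

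**Lower bounds.** Satisfiability of PDL is ExpTime-hard [12]. Writing $\langle\pi\rangle\psi$ as $\langle\pi\circ\psi?\rangle$ embeds PDL into the formulas of conjunctive width 1.

Satisfiability of PDL with intersection is 2ExpTime-hard [13]. Writing $\pi\cap\rho$ as $\{\pi(x,y),\rho(x,y)\}[x,y]$ embeds that logic into CPDL⁺(TW$_1$). Both translations take polynomial time. ∎
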